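\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\renewcommand{\iff}{\leftrightarrow}
\renewcommand{\phi}{\varphi}
\newcommand{\gnum}[1]{{\ulcorner #1 \urcorner}}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Enayat's Question without Small Witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Visser showed that a conjectured principle about small witnesses prevents any
consistent, finitely axiomatized, sequential theory from interpreting itself
together with its Tarski biconditionals. We reprove his theorem in a few lines,
using the Liar and the halting problem. We then prove its conclusion outright, for
all Vaught theories. That argument uses no shortening of cuts, no complexity
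estimates and no provability predicate.
\end{abstract}

\maketitle

\section{Introduction: a question and a conditional answer}
In 2014, Ali Enayat asked Albert Visser whether a finitely axiomatized theory can
interpret itself extended with the biconditionals $\phi\iff{\sf T}(\gnum\phi)$ for its
own sentences. Visser named theories with this ability \emph{Enayat theories}. His
study \cite{enayat} culminates in a conditional answer, which we take as its main
theorem. The condition is an internal version of his Small-is-very-small Principle,
left there as a conjecture. We call it {\sf ISIVS} and state it in Section~\ref{liar}.

\begin{theorem}[{\cite[Theorem 8.8]{enayat}}]\label{conditional}
If {\sf ISIVS} holds, then no consistent, finitely axiomatized, sequential theory is
Enayat.
\end{theorem}

\noindent
Visser's proof arithmetizes the iterates of the truth predicate on a logarithmic cut,
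builds a Yablo sentence from them, and follows that sentence through iterated
interpretations. In Section~\ref{liar}, we give a proof in which nothing is iterated.

Any proof that uses {\sf ISIVS} lets a conjecture do part of the work. So we go on to
remove it.

\begin{theorem}\label{outright}
No consistent, finitely axiomatized Vaught theory is Enayat. In particular, no
consistent, finitely axiomatized, sequential theory is Enayat.
\end{theorem}

\noindent
This confirms Conjectures 3.7 and 3.13 of \cite{enayat}. I know of no earlier proof of
either. The proof is independent of Section~\ref{liar} and has two steps.
\begin{itemize}
\item
If a finitely axiomatized theory defines truth for the \emph{sentences} of an internal
model of itself, then one formula lists all the \emph{relations} definable in that
model (Section~\ref{listing}).
\item
As a result, the internal models carry a definable transitive relation with no
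endpoints. This is all that Yablo's paradox needs (Section~\ref{paradox}).
\end{itemize}
Earlier work related to each argument is discussed in the remark that follows it.

\section{Basics}\label{basics}
In this section, we fix the terminology and list the background facts we use.

\subsection{Theories and interpretations}
Signatures are finite and relational, with predicates of positive arity.
Interpretations may be more-dimensional and may translate identity to a congruence.
(For parameters, see Remark~\ref{parameters}.) An interpretation $K$ has a domain
$\delta_K$ and sends a model $\M$ to an internal model $K(\M)$. The translation
$\phi^K(\vec x)$ is taken to include the clause that the $\vec x$ are in $\delta_K$. We
fix a standard G\"odel numbering.

\subsection{Sets, numbers and sequences}
A theory is \emph{Vaught} if it has a formula $x\in y$ such that, in every model, each
finite set of objects is the extension of some object. It is \emph{sequential} if $\in$
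can be chosen so that, provably, there is an empty set and any object can be adjoined
to any set. Thus, sequential theories are Vaught. As in \cite{enayat}, the objects may
be $m$-tuples, for a fixed $m$.

Sequential theories interpret the arithmetic ${\sf S}^1_2$, and hence the theory {\sf R}
of \cite{tmr}. See \cite{mps} and \cite[Chapter V]{hp}. Vaught theories also interpret
{\sf R} \cite[Theorem 2.2]{enayat}; we need this only for the non-sequential case of
Theorem~\ref{outright}.

In a model of {\sf R}, the numerals form a copy of $\mathbb N$. This copy is downward
closed and lies below all other numbers. Moreover, {\sf R} represents all computable
functions and relations. So a theory that interprets {\sf R} has the Fixed Point Lemma:
for each formula $\theta$ and computable operation $f$ on sentences, it proves
$\lambda\iff\theta(\gnum{f(\lambda)})$ for some sentence $\lambda$.

In a Vaught theory, we code tuples by iterated Kuratowski pairs. A tuple may have many
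codes, but a code determines its components. We write $\vec x\in t$ if some member of
$t$ codes $\vec x$. For a number $i$, we write $s(i)=x$ if $x$ is the unique object such
that $(i',x)\in s$ for some representative $i'$ of $i$. In every model, each finite
sequence has the form $s(0),\dots,s(n)$.

\subsection{Enayat theories}
Suppose $A$ interprets a zero and a successor relation. For a fresh predicate {\sf T},
let ${\sf T}(\underline n)$ say that a chain of $n$ successor steps leads from zero to an
element of {\sf T}. The scheme ${\sf TB}^-$ consists of the sentences
$\phi\iff{\sf T}(\gnum\phi)$, for $\phi$ in the language of $A$. The theory $A$ is
\emph{Enayat} if, for some choice of zero and successor, it interprets $A+{\sf TB}^-$.

Both of our proofs are by contradiction. \emph{From now on, $A$ is a consistent,
finitely axiomatized Vaught theory that is Enayat.} Numbers and numerals come from a
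fixed interpretation $N$ of {\sf R} in $A$.

\begin{lemma}\label{truth}
There are an interpretation $K$ of $A$ in $A$ and an $A$-formula $T$ such that, for all
$A$-sentences $\phi$,
\begin{equation}\tag{$\ast$}
A\vdash \phi^K\iff T(\gnum\phi).
\end{equation}
\end{lemma}

\begin{proof}
Take an interpretation of $A+{\sf TB}^-$ in $A$, and let $K$ be its restriction to the
language of $A$. The translation of ${\sf T}(\underline n)$ asserts the existence of
$x_0,\dots,x_n$ with $Z(x_0)$, with $S(x_j,x_{j+1})$ for $j<n$, and with $Q(x_n)$. Here
$Z$, $S$, $Q$ are fixed formulas and the $x_j$ may be coded tuples. Let $T(i)$ say that
some $s$ satisfies $Z(s(0))$, $\forall j<i\; S(s(j),s(j+1))$ and $Q(s(i))$.
\end{proof}

\section{The Liar is enough}\label{liar}
Let $\rho$ measure the depth of quantifier alternations of a formula, or of the formulas
that define an interpretation. A numeral unwinds to a single block of existential
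quantifiers. So, for fixed $\theta$, the values $\rho(\theta(\underline e))$ are bounded.
This is all we need to know about $\rho$. About cuts we need only that they provably
contain each numeral.

The principle {\sf ISIVS} \cite[Conjecture 8.5]{enayat} makes the following assertion
about each finitely axiomatized sequential $A$ and each interpretation $N$ of
${\sf S}^1_2$ in $A$.
\begin{quote}
For each $n$, there is an $N$-cut $I_n$ with the following property. Suppose $J$
interprets $A$ in $A$, and both $J$ and the sentence $\exists x\in N\,\beta(x)$ have
complexity at most $n$. If $A\vdash(\exists x\in I_n\,\beta(x))^J$, then
$A\vdash\bigvee_{k\leq m}\beta(\underline k)^J$ for some $m$.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{conditional}]
Let $A$ be sequential and let $N$ interpret ${\sf S}^1_2$. Choose $\lambda$ with
$A\vdash\lambda\iff\neg\,T(\gnum\lambda)$. By ($\ast$), passing to $K$ reverses the truth
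value of $\lambda$. In particular, $A+\lambda$ is consistent.

For a sentence $\eta$, let $J_\eta$ be the self-interpretation that is the identity if
$\lambda\wedge\neg\,T(\gnum\eta)$ holds, and is $K$ otherwise. Inspecting the cases, we
see that $A$ proves
\[ \lambda^{J_\eta}\iff\neg\,(\lambda\wedge\eta^K)
   \qquad\text{and}\qquad (\lambda\vee\eta)^{J_\eta}. \]

Let $H(e,x)$ represent `program $e$ halts in $x$ steps'. Since $\eta$ and $e$ enter only
through numerals, one $n$ bounds the complexity of all $J_\eta$ and of all sentences
$\exists x\in N\,(\lambda\vee H(\underline e,x))$. Put
$\eta_e:=\exists x\in I_n\,H(\underline e,x)$.

If $e$ halts, then $A\vdash\eta_e^K$. If $e$ does not halt, then $A$ refutes each
$H(\underline e,\underline k)$. So {\sf ISIVS}, applied to $J_{\eta_e}$ and
$\lambda\vee H(\underline e,x)$, gives $A\vdash\lambda^{J_{\eta_e}}$, that is,
$A+\lambda\vdash\neg\,\eta_e^K$. Thus, a search through the theorems of $A+\lambda$
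decides the halting problem. This is impossible.
\end{proof}

\begin{remark}
That $K$ reverses the Liar, and that one can steer its truth value by interpretations
defined by cases, is noted in \cite[Section 8.1]{enayat}. The new point is to let the
case distinction consult $T(\gnum\eta)$, which costs the same for every $\eta$.
\end{remark}

\section{From sentences to formulas}\label{listing}
We turn to Theorem~\ref{outright}, so {\sf ISIVS} is no longer assumed. We use three
textbook facts.
\begin{enumerate}[1.]
\item
True arithmetic is not an arithmetical set (Tarski).
\item
A consistent sentence has a countable model with an arithmetical elementary diagram (by
the Henkin construction).
\item
A model of an $\forall\exists$-theory $U$ extends to an \emph{existentially closed} model
$\M'$ of $U$. This means that universal sentences with parameters that hold in $\M'$
hold in all extensions of $\M'$ that satisfy $U$. See \cite[Section 8.2]{hodges}.
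\end{enumerate}

\subsection{Two adjustments}
First, we may assume that $\in$, $N$ and $K$ are one-dimensional. If $\in$ has dimension
$m$, replace $A$ by the theory of the powers $\M^m$, for $\M\models A$, equipped with the
diagonal copy of $\M$ and the projections onto it. This theory is consistent and
finitely axiomatized, and its $\in$ is one-dimensional. Replace $K$ by
$\M^m\mapsto K(\M)^m$. Sentences about $K(\M)^m$ translate computably into sentences about
$K(\M)$, so composing $T$ with that translation restores ($\ast$). Finally, replace the
tuples in the domains of $N$ and $K$ by their codes.

Secondly, we make finitely many formulas atomic. The formulas are:
\begin{itemize}
\item
the axioms of $A$, the formulas $T$ and $\delta_K$, and the formulas defining $N$;
\item
the $K$-translations of the atomic formulas, of the formulas defining $N$, and of
`$x\in y$', `$z$ codes the pair $x,y$' and `$s(i)=x$'.
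\end{itemize}
Add a predicate for each of their subformulas, defined in terms of the predicates for
the immediate subformulas. These definitions are $\forall\exists$, and each model of $A$
has a unique expansion that satisfies them. The words \emph{existential},
\emph{universal} and \emph{extension} will refer to this expanded signature, which is
still finite. Note that $T(\underline n)$, $(s(\underline n)=x)^K$ and $(\vec x\in t)^K$
are existential, for all $n$ and all lengths of $\vec x$. We apply $K$ only to formulas
of the original signature.

\subsection{Listed relations}

\begin{lemma}\label{universal}
For each $k\geq1$, there is an $A$-formula $V_k(p,x_0,\dots,x_{k-1})$ such that, in every
model of $A$, each $k$-ary relation that is existentially definable with parameters has
the form $V_k(p,\cdot)$.
\end{lemma}

\begin{proof}
An existential formula with parameters, with free variables $v_0,\dots,v_{k-1}$, can be
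written as an existentially quantified disjunction of conjunctions of conditions
\[ P(v_{i_1},\dots,v_{i_\ell}),\qquad \neg\,P(v_{i_1},\dots,v_{i_\ell}),\qquad v_i=a. \]
Here $P$ is a predicate, possibly identity, and $a$ is a parameter. There are finitely
many kinds of conditions. Code a condition by pairing a number for its kind with the
tuple $(i_1,\dots,i_\ell)$ or $(i,a)$. Code a conjunction by a set of codes of its
conditions, and the disjunction by a set $p$ of codes of its conjunctions.

Let $V_k(p,\vec x)$ say that there are $c\in p$ and $s$ such that $s(\underline i)=x_i$ for
$i<k$, and every condition in $c$ holds when each $v_i$ is read as $s(i)$. The last
clause is first-order, by a case distinction on the kinds.
\end{proof}

\noindent
Call the relations of the form $V_k(p,\cdot)$ \emph{listed}. Atomic relations, including
identity, are listed.

\begin{theorem}\label{collapse}
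Let $\M\models A$. If a relation is definable with parameters in $K(\M)$, then its
preimage under the quotient map $\delta_K^{\M}\to K(\M)$ is listed in $\M$.
\end{theorem}

\begin{proof}
For each formula $\phi$, the assertion is expressed by the sentence
\[ \forall\vec y\,\exists p\,\forall\vec x\,(\phi^K(\vec y,\vec x)\iff V_k(p,\vec x)). \]
So, by Fact 2, we may assume that $\M$ is countable and has an arithmetical elementary
diagram. By Lemma~\ref{universal}, it suffices to show that each $\phi^K$ is
existentially definable with parameters in $\M$.

\smallskip\noindent\emph{An extension.}
Let $U$ be the set of $\forall\exists$-sentences with parameters from $\M$ that hold in
$\M$. A model of $U$ satisfies $A$ and the definitions of the new predicates. It extends
$\M$ and agrees with $\M$ on existential and universal sentences with parameters from
$\M$.

Enumerate $\delta_K^{\M}$ as $a_0,a_1,\dots$. Finite sequences are coded in $K(\M)$. So,
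by compactness, some elementary extension of $\M$ contains an $s$ with
$(s(\underline n)=a_n)^K$ for all $n$. Extend it to an existentially closed model $\M'$ of
$U$. The statements $(s(\underline n)=a_n)^K$ are existential and remain true in $\M'$.

\smallskip\noindent\emph{Overspill.}
The models $\M$ and $\M'$ agree on the sentences $T(\underline n)$. By ($\ast$), the
theory of $K(\M')$ is that of $K(\M)$, and so it is arithmetical.

It follows that, in $K(\M')$, a definable set of numbers $\theta(\cdot,s)$ that contains
all standard numbers also contains a nonstandard one. For, otherwise, the standard
numbers would be the intersection of all sets $\theta(\cdot,s')$ that contain $0$ and are
closed under successor. This definition has no parameters. Relativizing to it would
reduce true arithmetic to the theory of $K(\M')$, against Fact 1.

\smallskip\noindent\emph{The induction.}
We show, by induction on $\phi$, that $\phi^K$ is equivalent over $U$ both to a universal
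and to an existential formula, with parameters from $\M$. The atomic and propositional
cases are immediate. Let $\phi(\vec x)$ be $\forall y\,\phi_0(\vec x,y)$, where we may take
$\vec x$ to be non-empty. By the induction hypothesis, $\phi^K$ is universal over $U$. We
must find an existential equivalent.

Work in $K(\M')$. For each standard $j$, there is a $t$ such that:
\begin{enumerate}[(i)]
\item
every $\vec x\in t$ satisfies $\phi$;
\item
if $\vec x$ satisfies $\phi$ and its components are among the $s(i)$ with $i\leq j$, then
$\vec x\in t$.
\end{enumerate}
Indeed, (ii) concerns only finitely many tuples. By overspill, there is such a $t$ for
some nonstandard $j$. Fix this $t$.

Let $\chi(t)$ be the $K$-translation of (i). It is universal over $U$ and true in $\M'$.
Since $\M'$ is existentially closed, $\chi(t)$ follows from $U$ and the diagram of $\M'$.
By compactness, there is an existential $\psi(z)$, with parameters from $\M$ only, such
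that
\[ \M'\models\psi(t)\qquad\text{and}\qquad U\vdash\forall z\,(\psi(z)\to\chi(z)). \]
Consider the existential formula
\[ D(\vec x):=\exists z\,(\psi(z)\wedge(\vec x\in z)^K). \]
By the choice of $\psi$, we have $U\vdash\forall\vec x\,(D\to\phi^K)$.

Conversely, suppose $\M\models\phi^K(\vec a)$. Since $\phi^K$ is universal over $U$, also
$\M'\models\phi^K(\vec a)$. The components of $\vec a$ are among the $a_n$, so (ii) gives
$(\vec a\in t)^K$. Hence $D(\vec a)$ holds in $\M'$, and therefore in $\M$. We have shown
that $\M\models\forall\vec x\,(\phi^K\to D)$. With $\phi^K$ in its universal form, this
sentence is $\forall\exists$. So it follows from $U$, and the induction is complete.
\end{proof}

\begin{remark}
{\L}e{\l}yk and Wcis{\l}o \cite{lw} characterize the definability of truth by the
preservation of sentences, and the definability of satisfaction by the preservation of
formulas. We used the easy half of the first characterization. They also show that
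${\sf TB}^-$ alone does not define satisfaction. In our situation, the biconditionals
follow from finitely many axioms, and that is why they survive in $\M'$.

The induction resembles the arguments of Kraj\'{\i}\v{c}ek, Pudl\'ak and Takeuti
\cite{kpt} and of Zambella \cite{zambella}, in which a little comprehension makes a
hierarchy collapse with advice. The tension between existential closure and overspill is
familiar from models of arithmetic \cite{hw}. Lemma~\ref{universal} is a simple case of
the satisfaction definitions that go back to Vaught \cite{vaught}.
\end{remark}

\section{Paradox found}\label{paradox}
Let $r\geq2$ bound the arities in the original signature. For models $\W$ and $\M$ of
$A$, we write $\W<\M$ if there is a partial map $\pi$ from $\M$ onto $\W$ such that each
listed relation of $\W$ of arity at most $r$ has a listed preimage under $\pi$.

Such maps compose, so $<$ is transitive. By Theorem~\ref{collapse}, we always have
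$K(\M)<\M$.

\begin{lemma}\label{box}
There is a computable operation $\Box$ on sentences such that, for each $\M\models A$,
we have $\M\models\Box\phi$ iff $\phi$ holds in all $\W<\M$.
\end{lemma}

\begin{proof}
Let $\vec p$ have one component $p_P$ for each predicate $P$ of the original signature,
including identity. Let $\tau$ be the translation with parameters $\vec p$ that has domain
$V_2(p_=,x,x)$ and sends each $k$-ary $P$ to $V_k(p_P,\cdot)$. Call $\vec p$ \emph{good} if
$\tau$ defines a model of $A$ and, for $1\leq k\leq r$,
\[ \forall q\in\delta_\tau\,\exists q'\,\forall\vec x\,
   (V_k^\tau(q,\vec x)\iff V_k(q',\vec x)). \]
Since $A$ is finitely axiomatized, goodness is expressed by a formula.

A good $\vec p$ defines a model $\W<\M$, with the quotient map as $\pi$. Conversely,
suppose $\pi$ witnesses $\W<\M$. The atomic relations of $\W$ are listed, so their
preimages are given by some $\vec p$. This $\vec p$ is good and defines a copy of $\W$.
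Thus, we can let $\Box\phi$ say that $\phi^\tau$ holds for all good $\vec p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{outright}]
Choose $\gamma$ with $A\vdash\gamma\iff T(\gnum{\Box\neg\gamma})$. By ($\ast$) and
Lemma~\ref{box}, for every $\M\models A$,
\[ \M\models\gamma\quad\text{iff}\quad\text{no $\W<K(\M)$ satisfies $\gamma$}. \]
Suppose $\M\models\gamma$. Then $\gamma$ fails in $K^2(\M)$, since $K^2(\M)<K(\M)$. So
$\gamma$ holds in some $\W<K^3(\M)$. By transitivity, $\W<K(\M)$, a contradiction.

Hence no model of $A$ satisfies $\gamma$. By the displayed equivalence, every model of
$A$ then satisfies $\gamma$. So $A$ is inconsistent.
\end{proof}

\begin{remark}
The last step is the paradox of Visser \cite{semantics} and Yablo \cite{yablo}. The idea
of bringing it to bear on Enayat's question is from \cite[Section 8]{enayat}. There, the
paradoxical sentence quantifies over the iterates of $K$, and {\sf ISIVS} keeps their
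number standard. Here, the relation $<$ covers all the iterates without counting them.

Diagonalizing along a transitive relation between models is also the method of Jech's
proof of the Second Incompleteness Theorem \cite{jech}. The result closest to this
section is the theorem of Pakhomov and Visser \cite{pv} that no consistent, finitely
axiomatized theory one-dimensionally interprets its own predicative comprehension. They
prove it by a reduction to the Second Incompleteness Theorem. The passage to $\M^m$ also
occurs in their paper.
\end{remark}

\begin{remark}\label{parameters}
Theorem~\ref{outright} still holds if the interpretation of $A+{\sf TB}^-$ has parameters
$b$, ranging over a definable non-empty domain $B$. We then have $K_b$ and $T_b$ for
$b\in B$. Add $B$ to the formulas made atomic. The proof of Theorem~\ref{collapse}, with
$b$ fixed in $\M$, gives $K_b(\M)<\M$ for each $b\in B$. Now take
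$\gamma\iff\forall b\in B\;T_b(\gnum{\Box\neg\gamma})$ and argue as before.
\end{remark}

\begin{remark}
The uniform biconditionals for satisfaction yield the sentential ones. So no consistent,
finitely axiomatized Vaught theory interprets itself together with the uniform
biconditionals. This answers Open Question 5.15 of \cite{enayat}.
\end{remark}

\end{document}
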